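\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}
\title{Arithmetic of hypergeometric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R09, 11R32; Secondary 11B37, 11G50, 33C20.}
\begin{document}
\begin{abstract}
We prove irreducibility theorems for terminating hypergeometric series
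${}_{r+1}F_r$ of every order. Let the parameters be linear functions of the
degree $n$, with integral slopes and rational constant terms. If the constant
terms avoid finitely many linear congruences, then for all large $n$ the
polynomial is irreducible over $\Q$ and its Galois group contains the
alternating group. We also give an explicit criterion for irreducibility, and
we treat all fixed nonresonant parameters. The case $r=1$ answers a question
of Nguyen-Dang on Jacobi polynomials. The main tool is a bound for the common
divisors of $\nu-k$ and the $k$th term of a holonomic sequence.
\end{abstract}
\maketitle

\section{Introduction}

A hypergeometric series with an upper parameter $-n$ is a polynomial. When
the other parameters are rational, one can ask whether its zeros are conjugate
over $\Q$. For Gauss's series this is the irreducibility problem for Jacobi
polynomials. We consider the problem in arbitrary order.

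Fix $r\ge1$, integers $\lambda_i,\mu_i$ (the \emph{slopes}), and rational
numbers $a_i,b_i$ (the \emph{offsets}), for $1\le i\le r$. Put
\[
 A_0=-n,\qquad B_0=1,\qquad A_i=\lambda_in+a_i,\qquad B_i=\mu_in+b_i,
\]
and, with $(y)_k=y(y+1)\cdots(y+k-1)$, define
\begin{equation}\label{eq:F}
 F_n(x)={}_{r+1}F_r\!\left(\begin{matrix}-n,A_1,\ldots,A_r\\
 B_1,\ldots,B_r\end{matrix};x\right)=\sum_{k=0}^nt_{n,k}x^k,
 \qquad t_{n,k}=\prod_{i=0}^r\frac{(A_i)_k}{(B_i)_k}.
\end{equation}
We call the family $F=(F_n)_{n\ge0}$ \emph{admissible} if no $a_i$ is an
integer, no $B_i$ takes a value in $\{0,-1,-2,\ldots\}$ for $n\ge0$, and no
difference $A_i-B_j$ is a constant integer. Then $t_{n,k}\ne0$ for
$0\le k\le n$. Throughout, $q$ is a common denominator of the offsets.

Schur determined the factorization and Galois groups of Laguerre and Hermite
polynomials \cite{Schur}. Filaseta and Lam proved eventual irreducibility of
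Laguerre polynomials with a fixed rational parameter other than a negative
integer \cite{FL}, and Filaseta and Trifonov settled the Bessel polynomials
\cite{FT}. These families are confluent, and Newton polygons exclude their
small factors. The nonconfluent case proved harder. Stieltjes' conjecture on
Legendre polynomials was established only recently, by Deng \cite{Deng}.
Nguyen-Dang \cite{ND} extended Deng's method to Jacobi polynomials with
integral parameters and to the Kaneko--Zagier families. For a class of rational
parameters, \cite[Theorem~1.6]{ND} gives an irreducible factor of degree
$n-o(n)$, and \cite[\S6.6]{ND} asks whether a cofactor can remain.

All these polynomials satisfy differential equations of order two. The
arguments of \cite{Deng,ND} depend on this: a Wronskian identity confines the
prime divisors of the resultant of two factors to a known set. For $r\ge2$
the equation has order $r+1$, and no such identity is available. We give an
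argument that uses neither resultants nor orthogonality.

\subsection{Generic parameters}

A vector $\xi\in\Q^d$ is \emph{$N$-generic} if $e\cdot\xi\notin\Z$ for every
nonzero $e\in\Z^d$ with $\max|e_i|\le N$.

\begin{theorem}\label{thm:generic}
Fix $r\ge1$ and the slopes. There is an integer $N$ with the following
property. If $(a_1,\ldots,a_r,b_1,\ldots,b_r)$ is $N$-generic, then, for all
sufficiently large $n$, the polynomial $F_n$ is irreducible over $\Q$, and
$\Gal(F_n/\Q)$ is the alternating or the symmetric group of degree $n$.
\end{theorem}

The excluded offsets lie in finitely many proper closed subgroups of
$(\mathbb R/\Z)^{2r}$. They make up a proportion $O(1/q)$ of
$(q^{-1}\Z/\Z)^{2r}$. Some exclusion is needed, as the Chebyshev polynomials
${}_2F_1(-n,n;\frac12;x)$ show. The threshold for $n$ may depend on the offsets.

\subsection{An explicit criterion}

Let $\fr y$ be the representative of $y$ modulo $\Z$ in $(0,1]$. For an
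integer $u$ prime to $q$, say that $F$ is \emph{ordered at $u$} if, after
renumbering the upper parameters,
\begin{equation}\label{eq:ordered}
 \fr{ua_i}<\fr{ub_i}\qquad(1\le i\le r).
\end{equation}

\begin{theorem}\label{thm:criterion}
Let $F$ be admissible and ordered at $u$, and suppose that
\[
 \tau=\prod_{i=1}^r\frac{\mu_i+\fr{ub_i}}{\lambda_i+\fr{ua_i}}\ne1.
\]
For all sufficiently large $n$, there is an integer $0\le e_n\le r$ such that
$F_n(x)/(x-\tau)^{e_n}$ is an irreducible polynomial over $\Q$.
\end{theorem}

Both exceptions in this statement are real. For rational $0<c<1/2$, the family
${}_3F_2(-n,n+2c,c;c+\frac12,2c;x)$ is admissible and ordered at $1$, with
$\tau=1$. By Clausen's formula its members of even degree are squares. For
rational $0<c<1/3$, the family
${}_3F_2(-n,n+3c,c;\frac{3c+1}2,\frac{3c}2;x)$ has $\tau=3/4$. By an
evaluation of Andrews \cite[\S1]{GS}, it vanishes at $3/4$ whenever $3\nmid n$.

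The case $r=1$ of Theorem~\ref{thm:criterion} answers the question of
\cite{ND}; see Corollary~\ref{cor:jacobi}.

\subsection{Fixed parameters}

When all slopes are zero, we need neither genericity nor \eqref{eq:ordered}.

\begin{theorem}\label{thm:fixed}
Let $a_i,b_j\in\Q$, for $1\le i,j\le r$, satisfy $a_i\notin\Z$,
$a_i-b_j\notin\Z$, and $b_j\notin\{0,-1,-2,\ldots\}$. If $r\ge2$, then
\[
 {}_{r+1}F_r(-n,a_1,\ldots,a_r;b_1,\ldots,b_r;x)
\]
is irreducible over $\Q$ for all sufficiently large $n$. If $r=1$, the same
holds after removing at most one factor $x-2$.
\end{theorem}

The factor $x-2$ occurs in ${}_2F_1(-n,a;2a;x)$ for every odd $n$.

\subsection{The determinant method}

The main task is to show that a zero $z$ of $F_n$ has degree at least $cn$.
For an ordered family we start from a congruence of Lucas type,
\[
 F_{\kappa+mp}(x)\equiv F_\kappa(x)\,T_m(x)^p\pmod p,
\]
valid for $p$ in one residue class and for $\kappa/p$ small. Here $T$ is
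another hypergeometric family. The calculation is of the kind made by Dwork
\cite{Dwork} and Christol \cite{Christol}. For Legendre polynomials it is
Schur's congruence, whose case $m=1$ is used in \cite{Deng,ND}.

We first prove that $z$ has bounded height. If its degree is small, few primes
can then divide $T_m(z)$. The congruence forces $F_\kappa(z)$ to be divisible
by many of the large primes that divide $n-\kappa$. An interpolation
determinant, in the sense of Laurent \cite{Laurent}, shows that this is
impossible (Proposition~\ref{prop:gcd}). Only a small proportion of the primes
lies in the chosen residue class, so the estimate must detect an arbitrarily
small gain. We achieve this with monomials of high degree, following the idea
behind the gcd bound of Bugeaud, Corvaja and Zannier \cite{BCZ}.

The differential equation then shows that the zeros near a root of $T_m$ are
highly ramified at $p$. This excludes the remaining factorizations.

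\subsection{Organization}

Section~\ref{sec:height} bounds the heights of the zeros, and
Section~\ref{sec:gcd} contains the determinant estimate.
Theorems~\ref{thm:criterion}, \ref{thm:fixed} and~\ref{thm:generic} are proved
in Sections~\ref{sec:lucas}, \ref{sec:fixed} and~\ref{sec:galois}.
Section~\ref{sec:applications} gives consequences and describes the cases
left open.

\section{Heights of the zeros}\label{sec:height}

Implied constants may depend on the family. For a number field $K$, the
absolute values $|\cdot|_v$ extend the usual ones on $\Q$ and carry the
weights $n_v=[K_v:\Q_v]/[K:\Q]$. We write
$h(y_0,\ldots,y_j)=\sum_vn_v\log\max(1,|y_0|_v,\ldots,|y_j|_v)$.

\subsection{Preliminaries}

With $\vartheta=x\,d/dx$, the polynomial $F_n$ satisfies
\begin{equation}\label{eq:ode}
 \prod_{i=0}^r(\vartheta+B_i-1)F_n=x\prod_{i=0}^r(\vartheta+A_i)F_n.
\end{equation}
The coefficient of the highest derivative is $x^{r+1}(1-x)$. Hence a zero
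other than $1$ has multiplicity at most $r$. The exponents at $x=1$ are
$0,1,\ldots,r-1$ and $\omega=\sum_{i\ge1}B_i-\sum_{i\ge0}A_i$.

The summand in \eqref{eq:F} is a proper hypergeometric term with finite
support in $k$. By \cite[Theorems~4.4.1 and~6.2.1]{PWZ}, there is a nonzero
recurrence
\begin{equation}\label{eq:rec}
 \sum_{i=0}^{\rho}P_i(n,x)F_{n+i}(x)=0\quad(n\ge0),\qquad P_i\in\Q[n,x].
\end{equation}
After removing common factors in $\Q[x]$, it remains nonzero under every
specialization of $x$.

\begin{lemma}\label{lem:binomial}
Fix $C>0$. There are numbers $c_v\ge0$, indexed by the places of $\Q$, with
$\sum_vc_v=O(n)$, such that $\bigl|\log|(y)_k/k!|_v\bigr|\le c_v$ whenever
$y\in q^{-1}\Z$, $|y|\le Cn$, $0\le k\le n$, and $(y)_k\ne0$.
\end{lemma}

\begin{proof}
Let $k\ge1$. If $p\nmid q$, counting multiples of the powers of $p$ places
$v_p((y)_k/k!)$ between $0$ and $\lfloor\log_p(q(C+1)n)\rfloor$. By
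Chebyshev's estimate these primes contribute $O(n)$. If $p\mid q$, the
valuation is $O(n)$. At the real place, separating the positive and negative
factors gives $(q^2k^22^k)^{-1}\le|(y)_k|/k!\le2^{|y|+k}$.
\end{proof}

Since \eqref{eq:F} has equally many upper and lower factors, the lemma bounds
both $t_{n,k}$ and $1/t_{n,k}$. In particular,
\begin{equation}\label{eq:growth}
 h(F_0(z),\ldots,F_j(z))=O\bigl(j(1+h(z))\bigr)\qquad(z\in\Qb).
\end{equation}

\subsection{Bounded height}

We multiply $F_n$ by a Pad\'e denominator to create a long gap in its
coefficients. A zero of large height must annihilate the parts on both sides
of the gap, as in Lenstra's work on lacunary polynomials \cite{Lenstra}. This
makes the series telescope, which Gosper's argument \cite[Chapter~5]{PWZ}
excludes. For a related result on power sums, see \cite{AMZ}.

\begin{proposition}\label{prop:height}
The zeros of all the polynomials in an admissible family have bounded height.
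\end{proposition}

\begin{proof}
Let $n$ be large and $F_n(z)=0$, so $z\ne0$. Write $t_k=t_{n,k}$ and put
\[
 D=\left\lfloor\frac n{3(r+1)}\right\rfloor,\qquad L=(r+1)D+1,\qquad
 P(k)=\prod_{i=0}^r\frac{(B_i+k)_D}{D!}.
\]
For $0\le s\le n-L$, consider the Laurent polynomial
\[
 \Phi_s(x)=F_n(x)\sum_{l=0}^L(-1)^l\binom Ll\frac{P(s+l)}{t_{s+l}\,x^{s+l}}.
\]
If $1\le j\le D$, then $P(k)t_{k+j}/t_k$ is given on $0\le k\le n$ by a
polynomial in $k$ of degree less than $L$. Its $L$th difference vanishes, so
$\Phi_s$ has no term $x^j$. Write $\Phi_s=\Phi_s^-+\Phi_s^+$, with exponents
at most $0$ and greater than $D$, respectively.

Put $y=\Phi_s^-(z)=-\Phi_s^+(z)$. By Lemma~\ref{lem:binomial}, there are
$c_v'$ with $\sum n_vc_v'=O(n)$ such that
$\log|y|_v\le c_v'+D\log\min(1,|z|_v)$ at each place of $\Q(z)$. If $y\ne0$,
the product formula gives $Dh(z)=O(n)$, as required.

Suppose instead that $\Phi_s^-(z)=0$ for all $s$, and put
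$\sigma_k=\sum_{j\le k}t_jz^j/(t_kz^k)$. The $L$th differences of
$P(k)\sigma_k$ vanish. Thus $\sigma_k=\sigma(k)$ for $0\le k\le n$, where
$\sigma=U/P$ and $U$ is a polynomial of degree less than $L$. With
$A(k)=\prod(A_i+k)$ and $B(k)=\prod(B_i+k)$, we have
\begin{equation}\label{eq:gosper}
 zA(k)\bigl(\sigma(k+1)-1\bigr)=B(k)\sigma(k)\qquad(0\le k<n).
\end{equation}
After clearing denominators the degree is at most $(r+1)(2D+1)<n$. So
\eqref{eq:gosper} is an identity of rational functions.

If $\sigma$ has a pole, choose a pole $\xi$ such that $\xi-1$ is not one.
Then $A(\xi-1)=0$ and $P(\xi)=0$, so some $A_i-B_j$ lies in
$\{1,\ldots,D\}$. Admissibility excludes this for equal slopes, and for
unequal slopes $|A_i-B_j|\ge n-O(1)$. Hence $\sigma$ is a polynomial. It is
not constant, because $A$ and $B$ are distinct monic polynomials. The leading
coefficients in \eqref{eq:gosper} now give $z=1$, which has height zero.
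\end{proof}

\section{A bound for common divisors}\label{sec:gcd}

The next proposition uses only the recurrence \eqref{eq:rec} and the growth
estimate \eqref{eq:growth}. Its constants do not depend on the degree of $z$.

\begin{proposition}\label{prop:gcd}
Fix an admissible family $G$, an integer $q\ge1$, and real numbers $h_0>0$ and
$0<\eta<1$. There are integers $C$ and $L\ge q$ with the following property.
Let $z\in\Qb$ satisfy $h(z)\le h_0$, and suppose that $y_k=G_k(z)$ does not
vanish identically on any infinite arithmetic progression. Let $I\ge1$ be an
integer, and let $\nu\in q^{-1}\Z$ satisfy $\nu\ge2LI$. Let $w(k)$ be the sum
of $\log p$ over the primes $p>LI$ such that $p\mid q(\nu-k)$ and $y_k/p$ is
integral at every place above $p$. Then, for some integer
$0\le k\le(L-1)I$,
\[
 \sum_{i=0}^{I-1}w(k+i)\le\eta I\log\frac\nu I+CI.
\]
\end{proposition}

\subsection{Linear relations}

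Call an algebraic number \emph{bounded} if its height is bounded in terms of
$G,q,h_0,\eta$. Call a rational function, or a matrix of bounded size, bounded
if it can be written with polynomials of bounded degree and bounded
coefficients. Boundedness is preserved by a bounded number of field
operations and shifts, and hence by solving linear systems of bounded size.
The roots of a nonzero bounded polynomial are bounded. In particular, its
rational roots have bounded absolute value.

\begin{lemma}\label{lem:relations}
Let $M\in\GL_d(\Qb(k))$ be bounded, and let $k_0\ge0$ be a bounded integer
exceeding all rational poles of $M$ and $M^{-1}$. Suppose that
$Z(k+1)=M(k)Z(k)$ for $k\ge k_0$, with $Z(k_0)$ bounded.
\begin{enumerate}
\item There is a bounded integer $C_1$ such that, if $R$ is a row of
polynomials over $\Qb$ of degree at most $J$ and $R(k)Z(k)=0$ for $C_1(J+1)$
consecutive integers $k\ge k_0$, then $R(k)Z(k)=0$ for all $k\ge k_0$.
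\item The space of rows $R\in\Qb(k)^d$ with $R(k)Z(k)=0$ for all large $k$
has a bounded basis.
\end{enumerate}
\end{lemma}

We call the rows in (2) \emph{relations}. Part (1) is a discrete form of
Shidlovsky's lemma. Part (2) uses the degree bound in Petkov\v sek's algorithm
\cite[Chapter~8]{PWZ}.

\begin{proof}
(1) Put $R_0=R$ and $R_{i+1}(k)=R_i(k+1)M(k)$, so that
$R_i(k)Z(k)=R(k+i)Z(k+i)$. Let $e\le d$ be the first index for which $R_e$
lies in the $\Qb(k)$-span $W$ of its predecessors. The map
$R\mapsto R(k+1)M(k)$ is a bijection of $W$. For an integer $k\ge k_0$, let
$W_k$ consist of the values at $k$ of the elements of $W$ regular there. Then
$\dim W_k=e$ and $W_{k+1}M(k)=W_k$. So the condition $W_kZ(k)=0$ holds for
all $k\ge k_0$ as soon as it holds for one.

Some maximal minor of $R_0,\ldots,R_{e-1}$ is nonzero, and it has $O(J+1)$
zeros. For large $C_1$, we can therefore choose $k$ such that
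$k,\ldots,k+e$ lie in the given interval and $R_0(k),\ldots,R_{e-1}(k)$ span
$W_k$. These rows annihilate $Z(k)$, which proves (1).

(2) Let $W\ne0$ be the space of relations. It is stable under the same map.
Let $\Omega(k)$ be its Pl\"ucker vector, with coprime polynomial entries, and
let $\widehat M$ be the corresponding exterior power of $M$. Then
\[
 \Omega(k+1)\widehat M(k)=c(k)\Omega(k)
\]
for a rational function $c$. If $g$ is a common denominator of $\widehat M$
and $\widehat M^{-1}$, coprimality shows that $gc$ and $g/c$ are polynomials.
Thus $c$ is the product of a constant $c_0$ and a bounded function.
Consequently $c_0^{-i}\Omega(k+i)=\Omega(k)U_i(k)$, with $U_i$ bounded for
bounded $i$.

Let $f$ be a nonzero entry of $\Omega$. A linear dependence among the
corresponding columns of the $U_i$ gives
\[
 \sum_ic_0^{-i}p_i(k)f(k+i)=0,
\]
with boundedly many bounded polynomials $p_i$, not all zero. The highest
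power of $k$ gives a nonzero bounded equation for $c_0$, so $c_0$ is bounded.
Rewrite the equation as $\sum_jq_j\Delta^jf=0$, where $\Delta$ is the forward
difference. Then $\deg f$ is a root of the nonzero bounded polynomial
$\sum\lc(q_j)X(X-1)\cdots(X-j+1)$, where the sum is over the $j$ that maximize
$\deg q_j-j$. Hence $\deg f$ is bounded.

It follows that $W$ is spanned by polynomial rows of bounded degree. By (1),
the relations of that degree are the solutions of a bounded linear system.
\end{proof}

\subsection{The interpolation determinant}

\begin{proof}[Proof of Proposition~\ref{prop:gcd}]
Put $\varepsilon=\eta/2$. By the theorem of B\'ezivin and Methfessel
\cite{Bezivin,Methfessel}, the zero set of a complex sequence satisfying a
nonzero linear recurrence with polynomial coefficients is a finite union of
infinite arithmetic progressions and a set of density zero. Thus $(y_k)$ has
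arbitrarily long runs of nonzero terms.

Specialize \eqref{eq:rec} at $z$ and delete the vanishing terms at its two
ends. For some $1\le\rho'\le\rho$, the vector
$Y(k)=(y_k,\ldots,y_{k+\rho'-1})$ then satisfies a system as in
Lemma~\ref{lem:relations}. So does the vector of its monomials of any bounded
degree. We enlarge $k_0$ when necessary.

\smallskip\noindent\emph{The monomials.}
Let $H(D)$ be the dimension over $\Qb(k)$ of the space of forms of degree $D$
in $Y(k)$, modulo relations. Since $1\le H(D)\le(D+1)^\rho$, there is a
bounded $D\ge1$ with
\[
 H':=H(D-1)\ge(1-\varepsilon)H,\qquad H:=H(D).
\]
Multiplication by $y_k$ is injective from the first of these spaces to the
second. Indeed, by Lemma~\ref{lem:relations}(2), the forms $R$ of degree $D-1$
for which $y_kR$ is a relation have a bounded basis with polynomial
coefficients. Each member of this basis vanishes on a long run of nonzero
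$y_k$. By part (1), it is a relation.

We may therefore choose a basis $E_1,\ldots,E_H$ of monomials of degree $D$ in
which $E_1,\ldots,E_{H'}$ contain the factor $y_k$. The column $E$ of these
monomials satisfies $E(k+1)=M(k)E(k)$ for $k\ge k_0$, with
$M\in\GL_H(\Qb(k))$ bounded. Write $M$ as a polynomial matrix divided by a
polynomial, both of degree at most a bounded integer $g$. Put
$J=\lceil(g+1)/\varepsilon\rceil I$.

\smallskip\noindent\emph{The columns.}
Consider the sequences
\begin{align}
 &\binom kjE_l(k+i) &&(0\le i<I,\quad0\le j<J,\quad1\le l\le H),
 \label{eq:first}\\
 &\frac{E_l(k+i)}{k+i-\nu} &&(0\le i<I,\quad1\le l\le H').\label{eq:second}
\end{align}
We identify each with the rational row $R$ for which it equals $R(k)E(k)$.
The rows \eqref{eq:first} have a common denominator for which the numerators
have degree less than $J+gI$. Their $\Qb$-span $\mathcal S$ thus has
dimension at most $H(J+gI)$.

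At $k=\nu-i$, the only rows with a pole are the rows \eqref{eq:second} with
that index $i$. Their residues are distinct rows of the invertible matrix
$M(\nu-1)\cdots M(\nu-i)$. Hence the rows \eqref{eq:second} are linearly
independent modulo $\mathcal S$. Adjoin them to a basis of $\mathcal S$ chosen
from \eqref{eq:first}. This gives $S$ independent rows, where
\begin{equation}\label{eq:S}
 I\le S\le(1+\varepsilon)HJ,\qquad H'J\ge(1-2\varepsilon)S.
\end{equation}

A nonzero combination of these rows is not a relation, and its numerator has
degree $O(I)$. Choose the bounded integer $L$ large enough that
$LI\ge J+k_0$ and that, by Lemma~\ref{lem:relations}(1), no such combination
gives a sequence vanishing on all of $[k_0,(L-1)I]$. This interval then
contains a set $\mathcal K$ of $S$ integers at which the values of our $S$
sequences have a nonzero determinant $\mathcal D\in\Q(z)$. We let
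$\mathcal K$ index the rows of this determinant.

Put $U_v=\max(1,|y_0|_v,\ldots,|y_{LI+\rho}|_v)$. By \eqref{eq:growth},
$\sum_vn_v\log U_v=O(I)$.

\smallskip\noindent\emph{The infinite places.}
For $y=\nu-i$, the difference
\[
 \frac1{k-y}-\frac{\binom kJ}{\binom yJ}\,\frac1{k-y}
\]
is a polynomial in $k$ of degree less than $J$. By subtracting elements of
$\mathcal S$, we may therefore multiply each column \eqref{eq:second} by
$\binom kJ/\binom yJ$ without changing $\mathcal D$. On $\mathcal K$ this
factor is at most $(2LI/\nu)^J$. Also $|k-y|\ge1$ and $\binom kj\le2^{LI}$.
At every infinite place, expansion of the determinant gives
\begin{equation}\label{eq:arch}
 \log|\mathcal D|_v\le-H'IJ\log\frac\nu{2LI}+SD\log U_v+O(I^2).
\end{equation}

\smallskip\noindent\emph{The finite places.}
For $k\in\mathcal K$, put
\[
 \Lambda_k=\lcm\{q(\nu-k-i):0\le i<I\},\qquad
 W(k)=\sum_{i=0}^{I-1}w(k+i).
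\]
If $p\nmid q$, the valuation of the product of these $I$ integers exceeds
$v_p(\Lambda_k)$ by at least $v_p(I!)-\lfloor\log_pI\rfloor$. Therefore
$\log\Lambda_k\le I\log(\nu/I)+O(I)$.

Multiply row $k$ by the integer $\Lambda_ke^{-W(k)}$. Every entry then has
absolute value at most $U_v^D$ at each finite place. To check this at a prime
$p$ counted by $w(k+i)$, note that $p$ divides $q(\nu-k-i)$ for only that
index $i$. The entries with this denominator contain the factor $y_{k+i}$,
and $y_{k+i}/p$ is integral above $p$.

The product formula and \eqref{eq:arch} now give
\[
 0\le-H'IJ\log\frac\nu{2LI}
 +\sum_{k\in\mathcal K}\left(I\log\frac\nu I-W(k)\right)+O(I^2).
\]
By \eqref{eq:S}, the average of $W(k)$ over $\mathcal K$ is at most
$2\varepsilon I\log(\nu/I)+O(I)$.
\end{proof}

\section{Congruences and irreducibility}\label{sec:lucas}

Let $F,G,T$ be admissible families. We say that $F$ has a \emph{Lucas
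congruence with factors $G,T$} if there are an integer $u$ prime to $q$, a
number $b\in q^{-1}\Z$, and $0<\delta<1$ with the following property. Put
$\beta=b-\lfloor b\rfloor$. For each fixed $m\ge1$ and all large primes $p$
with $up\equiv1\pmod q$, the number $s=\beta p+1-b$ is a nonnegative integer,
and
\begin{equation}\label{eq:lucas}
 \frac{F_n(x)}{t_{n,s}}\equiv x^sG_\kappa(x)T_m(x)^p\pmod p
 \qquad(n=s+\kappa+mp,\quad0\le\kappa\le\delta p),
\end{equation}
where all coefficients of $G_\kappa$ and $T_m$ are $p$-adic units.

\subsection{Ordered families}

In this subsection $F$ is admissible and ordered at $u$. Let $T$ be the family
with the same slopes and with offsets $\fr{ua_i},\fr{ub_i}$. It is admissible,
and $T_1(x)=1-x/\tau$.

\begin{lemma}\label{lem:lucas}
The family $F$ has a Lucas congruence with factors $F,T$, for this $u$ and
for $b=1$.
\end{lemma}

\begin{proof}
For a $p$-integral rational $y$, let $\iota(y)\in\{0,\ldots,p-1\}$ be the
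residue of $-y$, and put $y'=(y+\iota(y))/p$. Let $n=\kappa+mp$. For small
$\delta$ and large $p$, a parameter $y=\gamma n+c$ other than $A_0$ has
\[
 \iota(y)=p\fr{uc}-c-\gamma\kappa,\qquad y'=\gamma m+\fr{uc}.
\]
When $c$ is an integer, this uses $c\ge1$ and $\gamma\ge0$, which follow from
admissibility. Also $\iota(A_0)=\kappa$ and $A_0'=-m$. Thus the $y'$ are the
parameters of $T_m$, and \eqref{eq:ordered} gives
\[
 \kappa=\iota(A_0)<\iota(A_i)<\iota(B_i)\le\iota(B_0)=p-1\qquad(1\le i\le r).
\]
The factors of the $t_{n,k}$ divisible by $p$ have the form $p(y'+j)$, with
$y'+j$ in a fixed finite set of nonzero rationals. For large $p$ they have
valuation one.

Let $jp+l\le n$, with $0\le l<p$. If $l\le\kappa$, all factors in
$t_{n,jp+l}/t_{n,jp}$ are units, and the quotient is congruent to
$t_{\kappa,l}$. If $l>\kappa$, the parameter $A_0$ contributes a factor $p$
and $B_0$ does not. Each other $B_i$ contributes only if $A_i$ does. The
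quotient is then divisible by $p$.

Finally, Wilson's theorem gives $(y+jp)_p\in-p(y'+j)(1+p\Z_p)$. Hence
$t_{n,jp}$ is congruent to the coefficient of $x^j$ in $T_m$, which is a unit.
So $F_n(x)\equiv F_\kappa(x)T_m(x^p)\equiv F_\kappa(x)T_m(x)^p$.
\end{proof}

\begin{lemma}\label{lem:progressions}
Let $z\in\Qb$.
\begin{enumerate}
\item If $F_k(z)=0$ on an infinite arithmetic progression, then $z=\tau$. If
also $T_2(\tau)\ne0$, then $F_k(\tau)=0$ for every odd $k$.
\item If $T_j(z)\ne0$ for some $j\ge1$, then $T_m(z)\ne0$ for infinitely
many $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $F_k(z)=0$ for all large $k\equiv c\pmod N$. We may assume
$2q\mid N$. Choose $p_0$ prime to $N$ with $up_0\equiv1\pmod q$. Let
$T_m(z)\ne0$, and fix $\kappa\ge0$ with $\kappa\equiv c-mp_0\pmod N$. By
Lemma~\ref{lem:lucas}, $F_\kappa(z)$ is divisible by all large primes
$p\equiv p_0\pmod N$, so it is zero. Repeating the argument gives
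$F_\kappa(z)=0$ for all $\kappa\ge0$ in $c+m\Z+N\Z$. Since $F_0=1$, this is
impossible for $m=1$. For $m=2$ it forces $c$ to be odd, and gives the second
assertion.

(2) The family $T$ is ordered at $1$. Applied to $T$, Lemma~\ref{lem:lucas}
gives $T_{jp}\equiv T_j^p\pmod p$ for large $p\equiv1\pmod q$.
\end{proof}

\subsection{The degree of a zero}

\begin{proposition}\label{prop:degree}
Suppose that $F$ has a Lucas congruence with factors $G,T$. There is $c>0$
with the following property. Let $F_n(z)=0$. Assume that $G_k(z)$ does not
vanish identically on an infinite arithmetic progression, and that
$T_m(z)\ne0$ for infinitely many $m$. Then $[\Q(z):\Q]\ge cn$.
\end{proposition}

\begin{proof}
We may take $n$ large. Put $d=[\Q(z):\Q]$. By Proposition~\ref{prop:height},
$h(z)\le h_0$. Let $\rho$ be the order of the recurrence \eqref{eq:rec} for
$T$. Its specialization at $z$ can be solved forwards beyond a bounded index.
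So, beyond that index, any $\rho$ consecutive values $T_m(z)$ include a
nonzero one.

Take $C,L$ from Proposition~\ref{prop:gcd}, with $\eta=1/(2\rho\varphi(q))$.
Let $X\ge2L$ be a large constant, and put
\[
 \nu=n+b-1,\qquad I=\lfloor\nu/X\rfloor,\qquad
 \mathcal M=\{m\ge1:m+1\le\delta X/(2L),\ T_m(z)\ne0\}.
\]
The equation $n=s+\kappa+mp$ becomes $\nu-\kappa=(m+\beta)p$.

Call a prime \emph{bad} if $z$, or some $T_m(z)$ with $m\in\mathcal M$, fails
to be a unit at a place above it. For nonzero $y\in\Q(z)$, the primes above
which $y$ is not everywhere a unit satisfy $\sum\log p\le2dh(y)$. Thus the bad
primes have $\sum\log p=O_X(d)$.

Fix $0\le k\le(L-1)I$ and $m\in\mathcal M$. Consider the primes $p$ with
$up\equiv1\pmod q$ for which $\kappa=\nu-(m+\beta)p$ lies in $[k,k+I)$. They
satisfy $p\ge\nu/(2m+2)\ge LI/\delta$, so \eqref{eq:lucas} applies. If $p$ is
not bad, evaluation at $z$ shows that $G_\kappa(z)/p$ is integral above $p$.
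Thus $p$ is counted by $w(\kappa)$.

These primes range over an interval of length $I/(m+\beta)$, and different $m$
give different primes. The prime number theorem in arithmetic progressions
gives, uniformly in $k$ and $z$ as $n\to\infty$,
\[
 \sum_{i=0}^{I-1}w(k+i)\ge\frac I{\varphi(q)}\sum_{m\in\mathcal M}\frac1{m+1}
 -o(I)-O_X(d)\ge I(2\eta\log X-C')-O_X(d),
\]
where $C'$ does not depend on $X$. For some $k$,
Proposition~\ref{prop:gcd} bounds the left side by $I(\eta\log X+C+1)$. Fix
$X$ with $\eta\log X\ge C+C'+2$. Then $I=O_X(d)$.
\end{proof}

\subsection{Ramification}

Write $\Q_p^{\rm nr}$ for the maximal unramified extension of $\Q_p$.

\begin{lemma}\label{lem:disc}
Let $p>r$ and $p\nmid q$. Let $x_0\in\Q_p^{\rm nr}$ be such that $x_0$ and
$1-x_0$ are units. Among the zeros of $F_n$ with $v_p(z-x_0)>0$, counted with
multiplicity, all but at most $r$ have degree at least $p-r$ over
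$\Q_p^{\rm nr}$.
\end{lemma}

\begin{proof}
By \eqref{eq:ode}, every derivative of $F_n$ at $x_0$ is an integral linear
combination of those of order at most $r$. After scaling, the Taylor
coefficients $f_k$ at $x_0$ therefore satisfy $v_p(f_k)\ge-v_p(k!)$, and
$f_j$ is a unit for some $j\le r$. For $k\ge p$,
\[
 v_p(k!)\le\frac{k-1}{p-1}\le\frac{k-r}{p-r}.
\]
If $w>1/(p-r)$, it follows that $v_p(f_k)+kw>jw$ for every $k>r$. By the
Newton polygon, at most $r$ zeros have $v_p(z-x_0)>1/(p-r)$. Each other zero
in the disc generates an extension of ramification index at least $p-r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Choose a prime $p\le n$ with $up\equiv1\pmod q$ and $p=n-o(n)$.
Lemma~\ref{lem:lucas} gives $F_n\equiv F_{n-p}\,(1-x/\tau)^p\pmod p$. Since
$\tau\ne0,1$, Lemma~\ref{lem:disc} applies with $x_0=\tau$, and the disc
contains at least $p$ zeros. Hence $F_n$ has an irreducible factor of degree at
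least $p-r$. The zeros of the cofactor have degree $o(n)$.

By Lemma~\ref{lem:progressions}, every zero $z\ne\tau$ satisfies the
hypotheses of Proposition~\ref{prop:degree}. For large $n$, the cofactor
therefore has no zero other than $\tau$. The multiplicity of $\tau$ is at most
$r$ by \eqref{eq:ode}.
\end{proof}

\begin{remark}\label{rem:tau}
If $T_2(\tau)\ne0$, the same two results apply at $z=\tau$. Either $e_n=0$ for
all large $n$, or $F_n(\tau)=0$ for all odd $n$.
\end{remark}

\section{Fixed parameters}\label{sec:fixed}

Let $F$ be as in Theorem~\ref{thm:fixed}, and put $b_0=1$. The family need not
be ordered. We obtain a Lucas congruence by starting the blocks of
coefficients at a different place.

\subsection{A shifted congruence}

Let $Z:\mathbb R\to\Z$ be a right-continuous step function with a jump $+1$ at
each point of $a_i+\Z$, for $1\le i\le r$, and a jump $-1$ at each point of
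$b_j+\Z$, for $0\le j\le r$. Jumps are counted with multiplicity, so
$Z(t+1)=Z(t)-1$. Let $b$ be the least number with $Z(b)\le0$. Then
\begin{equation}\label{eq:cycle}
 Z(b+t)=Z(b+t-1)-1\ge Z(b)\qquad(0<t<1).
\end{equation}
The number $b$ is congruent to some $b_j$, and \eqref{eq:cycle} is unchanged
when $b$ is moved by an integer. Replace $b$ by the smallest $b_j$ in its
class, and put $\beta=b-\lfloor b\rfloor$. If $\beta=0$, then $b=1$.

Let $G$ be the family with slopes zero and parameters $a_i+1-b$ and
$b_j+1-b$, for $0\le j\le r$. One of the lower parameters equals $1$ and
serves as $B_0$. The family $G$ is admissible, and \eqref{eq:cycle} says that
it is ordered at $1$. Let $T$ be the family obtained from $F$ by replacing
each offset by its representative modulo $\Z$ in $(\beta,\beta+1]$.

\begin{lemma}\label{lem:shift}
The family $F$ has a Lucas congruence with factors $G,T$, for $u=1$ and this
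$b$. The same construction applied to $T$ gives the same $\beta$ and the same
second factor $T$.
\end{lemma}

\begin{proof}
Let $n=s+\kappa+mp$. The quotients $t_{n,s+k}/t_{n,s}$ are hypergeometric
coefficients with parameters $-\kappa-mp$ and $y+s=(y+1-b)+\beta p$, where $y$
runs over the $a_i$ and $b_j$. These parameters are congruent modulo $p$ to
those of $G_\kappa$. Moreover $(y+s)'=\fr{y-b}+\beta$ is the corresponding
parameter of $T_m$. The proof of Lemma~\ref{lem:lucas} therefore gives
\eqref{eq:lucas} in degrees at least $s$.

If $k<s$, then $v_p(t_{n,k})=v_p(t_{n,k+p})$, since each parameter contributes
exactly one factor of valuation one to their quotient. Take $\delta<1-\beta$.
Then $s+\kappa<k+p<s+p$, so $t_{n,k}/t_{n,s}\equiv0\pmod p$. The last
assertion holds because $\beta$ and $T$ depend only on the offsets modulo $\Z$.
\end{proof}

\begin{lemma}\label{lem:fixed-degree}
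There is $c>0$ such that every zero of $F_n$ has degree at least $cn$, with
the possible exception of $z=2$ when $r=1$.
\end{lemma}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:degree} for $z\ne0$. Write
$T_m(z)=\sum_k(-1)^k\binom mkc_kz^k$. If $T_m(z)=0$ for all large $m$,
binomial inversion shows that $c_kz^k$ is a polynomial in $k$. The rational
function $c_{k+1}/c_k$ then has equally many zeros and poles in each class
modulo $\Z$. This contradicts $a_i-b_j\notin\Z$.

Suppose next that $G_k(z)=0$ on an infinite progression. Denote the offsets of
$G$ by $\tilde a_i,\tilde b_i$, with
$x_i=\fr{\tilde a_i}<y_i=\fr{\tilde b_i}$. Lemma~\ref{lem:progressions}(1),
applied to $G$, gives $z=\prod y_i/x_i>1$. The quadratic member of the family
with offsets $x_i,y_i$ has at $z$ the value
\[
 -1+\prod_{i=1}^r\frac{1+1/x_i}{1+1/y_i}>0.
\]
So $G_k(z)=0$ for every odd $k$. Take an irrational real number $\gamma$. The
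binomial theorem gives
\[
 \sum_{k\ge0}\frac{(\gamma)_k}{k!}G_k(z)t^k=(1-t)^{-\gamma}\,
 {}_{r+1}F_r\!\left(\begin{matrix}\gamma,\tilde a_1,\ldots,\tilde a_r\\
 \tilde b_1,\ldots,\tilde b_r\end{matrix};\frac{zt}{t-1}\right),
\]
and this function of $t$ is even.

No upper parameter on the right is congruent modulo $\Z$ to a lower one or to
$1$. The hypergeometric monodromy is therefore irreducible, and its generator
at $1$ differs from the identity by a matrix of rank at most one
\cite[\S\S2--3]{BH}. So the continuations of our function span a local system
of rank $r+1$, whose singular points in $\mathbb C^\times$ are among $1$ and
$1/(1-z)$. At $t=1$ the monodromy has $r$ eigenvalues
$e^{2\pi i(\tilde a_j-\gamma)}\ne1$. By evenness the same is true at $t=-1$.
Hence $1/(1-z)=-1$ and $r=1$.
\end{proof}

\subsection{Large factors}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Lemma~\ref{lem:fixed-degree} also applies to $T$, so $T_m(1)\ne0$ for large
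$m$. Let $e\le r$ be the limit superior, as $m\to\infty$, of the greatest
multiplicity of a zero of $T_m$. We make the following claim.

\smallskip
\emph{Suppose that, along a sequence $n\to\infty$, the polynomials
$R_n\in\Q[x]$ are irreducible, $R_n^e\mid F_n$, and
$(\deg R_n)/n\to\theta>0$. Then $\theta=1$.}
\smallskip

Assume $\theta<1$. By Dirichlet's approximation theorem, there are arbitrarily
large $m$ with $\theta(m+1)$ arbitrarily close to an integer. The fractional
part of $\theta(m+\beta)$ is then close to $1-\theta(1-\beta)\in(\beta,1)$.
We can therefore fix $m$ such that
\begin{equation}\label{eq:gap}
 \theta(m+\beta)\notin\Z+[0,\beta],
\end{equation}
$T_m(1)\ne0$, and all zeros of $T_m$ have multiplicity at most $e$.

For large $n$, choose a prime $p\equiv1\pmod q$ with $n=s+\kappa+mp$ and
$0\le\kappa=o(n)$. The distinct zeros of $T_m$ have distinct reductions, none
equal to $0$ or $1$. By \eqref{eq:lucas}, each of their residue discs contains
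at most $ep+\kappa$ zeros of $F_n$, and hence at most $p+\kappa$ zeros of
$R_n$. Each disc is stable under conjugation over $\Q_p^{\rm nr}$. By
Lemma~\ref{lem:disc}, it contains either at most $r$ or at least $p-r$ zeros
of $R_n$. At most $s+\kappa$ zeros of $F_n$ lie outside these discs. Thus
$(\deg R_n)/p$ is within $o(1)$ of $\Z+[0,\beta]$. Since $n/p\to m+\beta$,
this contradicts \eqref{eq:gap} and proves the claim.

By Lemma~\ref{lem:shift}, the claim holds with $T$ in place of $F$. If
$e\ge2$, then $r\ge2$, and infinitely many $T_n$ have an irreducible factor of
multiplicity $e$. Its degree lies between $cn$ and $n/2$, contrary to the
claim. Hence $e=1$.

The claim and Lemma~\ref{lem:fixed-degree} now show that every irreducible
factor of $F_n$ has degree $n-o(n)$, apart from $x-2$ when $r=1$. In that case
$2$ is at most a simple zero, by \eqref{eq:ode}.
\end{proof}

\section{Generic parameters and Galois groups}\label{sec:galois}

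\subsection{Choice of a residue class}

\begin{lemma}\label{lem:equi}
Given $d$ and $\varepsilon>0$, there is $N$ with the following property. Let
$\xi\in Q^{-1}\Z^d$ be $N$-generic, where $Q\ge1$ is an integer. The
proportion of $u\in(\Z/Q\Z)^\times$ for which $u\xi$ lies in a given box of
$(\mathbb R/\Z)^d$ differs from the volume of the box by less than
$\varepsilon$.
\end{lemma}

\begin{proof}
For nonzero $e\in\Z^d$, the denominator $q'$ of $e\cdot\xi$ exceeds
$N/\max|e_i|$. The average of $\exp(2\pi iu\,e\cdot\xi)$ is the average of the
primitive $q'$th roots of unity, so it has absolute value at most
$1/\varphi(q')$. Apply the Erd\H os--Tur\'an--Koksma inequality.
\end{proof}

\begin{proof}[Irreducibility in Theorem~\ref{thm:generic}]
The function $\prod(\mu_i+y_i)/(\lambda_i+x_i)$ is continuous and nonconstant
on the region $0<x_i<y_i<1$. Choose two boxes in this region on which its
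ranges are disjoint and omit $1$. For large $N$, the family is admissible, and
Lemma~\ref{lem:equi} gives a value of $u$ for each box.
Theorem~\ref{thm:criterion} then holds with two different values of $\tau$.
Hence $e_n=0$ for large $n$.
\end{proof}

\subsection{Inertia cycles}

We follow the plan of \cite[\S5]{ND}: tame inertia gives long cycles, and
varying the prime excludes blocks. In higher order the reduction need not be
squarefree, so we must also control the cycle length modulo $r!$.

Fix $0<\eta_0<1/40$, small in terms of $r$ and the slopes. Let $R$ be a
multiple of $r!$. For a given $n$, call an integer $u$ prime to $qR$
\emph{$R$-good} if the following conditions hold:
\begin{enumerate}
\item $uB_1/R\equiv\eta/R\pmod\Z$ for a number $\eta$ with
$\eta_0<|\eta|<2\eta_0$ and with the sign of $\mu_1+\frac12$;
\item $|\fr{uc}-\frac12|<1/(10r)$ for each of the $2r-1$ offsets $c$ other
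than $b_1$.
\end{enumerate}
Note that $\eta\in q^{-1}\Z$. For a prime $p$ with $up\equiv1\pmod{qR}$, the
number
\[
 \ell=\eta p-B_1+1
\]
is an integer congruent to $1$ modulo $R$. Call $p$ \emph{eligible} if
$0.6n<\ell<0.9n$. For large $n$, this confines $p$ to an interval whose length
and endpoints are of order $n$, and on which $p\ge n/(30\eta_0)$.

\begin{lemma}\label{lem:cycle}
For large $n$ and eligible $p$, the group $\Gal(F_n/\Q)$ contains an
$\ell$-cycle fixing all other zeros.
\end{lemma}

\begin{proof}
Let $y$ be $\omega$ or a parameter other than $A_0,B_0,B_1$, and let $c$ be
its offset. Conditions (1) and (2) give $1/4<\fr{uc}<3/4$. We have
$y\equiv y-p\fr{uc}\pmod p$, and the right side is an integer. For small
$\eta_0$ we have $|y|+n<p/4$. Thus $y+k$ is a $p$-adic unit for $|k|\le n$.

The only factor in \eqref{eq:F} divisible by $p$ is therefore
$B_1+\ell-1=\eta p$. So $v_p(t_{n,k})$ is $0$ for $k<\ell$ and $-1$ for
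$k\ge\ell$. By Hensel's lemma, $pF_n$ has an Eisenstein factor of degree
$\ell$, and its other zeros are units.

Suppose that a nonzero root of the reduction has multiplicity $j>r$. The
lowest term in \eqref{eq:ode} gives $j(j-1)\cdots(j-r)\equiv0$ if the root is
not $1$, and $j(j-1)\cdots(j-r+1)(j-\omega)\equiv0$ if it is $1$. Both are
impossible for $j\le n$. Hence inertia has orbits of size at most $r$ on the
unit zeros.

Since $p>n$, inertia is tame and cyclic. A generator is the product of an
$\ell$-cycle and disjoint cycles of length at most $r$. Its $r!$th power is an
$\ell$-cycle, because $\ell\equiv1\pmod{r!}$.
\end{proof}

\begin{proof}[The Galois group in Theorem~\ref{thm:generic}]
Put $R_0=r!$ and $V=\eta_0(5r)^{1-2r}$. Choose an integer $s_0$ with
$4\eta_0/s_0<V/(4R_0)$. Replacing $b_1$ by $B_1/R$ turns the vector of offsets
into an $(N/R)$-generic vector, and the $R$-good conditions define a box of
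volume $V/R$. By Lemma~\ref{lem:equi}, we can take $N$ so large that:
\begin{itemize}
\item for every $R\le R_0s_0$ divisible by $R_0$, the $R$-good units have
proportion greater than $V/(2R)$;
\item for every rational $y$ of denominator greater than $N$, the units $u$
with $\|uy\|\le2\eta_0/s_0$ have proportion less than $V/(2R_0)$.
\end{itemize}
Here $\|\cdot\|$ is the distance to $\Z$, and the proportions may be computed
modulo any common multiple of the denominators involved.

For large $n$ the Galois group is transitive. Suppose that it has a nontrivial
system of blocks, and let $s$ be a prime dividing their size. A cycle of
length greater than $n/2$ has a union of blocks as its support
\cite[Lemma~5.3]{ND}. Thus $s$ divides every length $\ell$ in
Lemma~\ref{lem:cycle}.

If $s\le s_0$, an $R_0s$-good unit and an eligible prime give
$\ell\equiv1\pmod s$, a contradiction.

Let $s>s_0$. For a fixed $R_0$-good unit there are $\gg n/\log n$ eligible
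primes. Two of them differ by $O(\log n)$, so $s=O(\log n)$. The denominator
of $(B_1-1)/s$ exceeds $N$. Hence some unit $u$ modulo $qR_0s$ is $R_0$-good
and satisfies
\[
 \|u(B_1-1)/s\|>2\eta_0/s_0.
\]
The Siegel--Walfisz theorem gives an eligible prime with
$up\equiv1\pmod{qR_0s}$. Since $s\mid\ell$, we have
$\eta p/s\equiv(B_1-1)/s\pmod\Z$. Multiplication by $u$ gives
$\|u(B_1-1)/s\|=|\eta|/s<2\eta_0/s_0$, again a contradiction.

The group is therefore primitive. By Jones's theorem
\cite[Corollary~1.3]{Jones}, a primitive group containing a nontrivial cycle
with at least three fixed points contains the alternating group.
\end{proof}

\section{Applications and further questions}\label{sec:applications}

\subsection{Jacobi polynomials}

\begin{corollary}\label{cor:jacobi}
Let $\alpha,\beta>-1$ be rational, with $\alpha+\beta\notin\Z$. For all
sufficiently large $n$, the polynomial $P_n^{(\alpha,\beta)}(X)$ is
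irreducible over $\Q$, apart from the factor $X$ when $\alpha=\beta$ and $n$
is odd.
\end{corollary}

\begin{proof}
By reflection we may assume $\beta\notin\Z$. Up to a scalar,
$P_n^{(\alpha,\beta)}(1-2x)$ is ${}_2F_1(-n,n+a;b;x)$, with
$a=\alpha+\beta+1$ and $b=\alpha+1$. This family is admissible. Since
$a-b\notin\Z$, it is ordered at $u=1$ or $u=-1$, and
$\tau=\fr{ub}/(1+\fr{ua})<1$. The family $T$ consists of Jacobi polynomials
with parameters greater than $-1$, so $T_1$ and $T_2$ have no common zero.

By Theorem~\ref{thm:criterion} and Remark~\ref{rem:tau}, it remains to
consider the case in which $X=1-2\tau$ is a zero in every odd degree. The
three-term recurrence then gives
\[
 X=\frac{\beta^2-\alpha^2}{(2n+\alpha+\beta)(2n+\alpha+\beta+2)}
\]
for every even $n\ge2$. Hence $X=0$ and $\alpha=\beta$.
\end{proof}

The question in \cite[\S6.6]{ND} assumes that the denominator of
$\alpha+\beta$ is even and at least as large as those of $\alpha$ and $\beta$.
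This implies $\alpha+\beta\notin\Z$ and $\alpha\ne\beta$, so the answer is
affirmative.

\subsection{Vanishing of hypergeometric sums}

\begin{corollary}
In Theorem~\ref{thm:generic}, and in Theorem~\ref{thm:fixed} with $r\ge2$,
there is $n_0$ such that $F_n(z)\ne0$ for every $z\in\Qb$ and every
$n>\max\{n_0,[\Q(z):\Q]\}$. Moreover, $F_m$ and $F_n$ have no common zero when
$n>\max\{n_0,m\}$.
\end{corollary}

\begin{proof}
For $n>n_0$, every zero of $F_n$ has degree $n$.
\end{proof}

These holonomic sequences thus have finite zero sets. The general
Skolem--Mahler--Lech theorem of \cite{BBY} assumes that the extreme
coefficients of the recurrence are constant, which we do not require.

\subsection{Further questions}

We have not computed the thresholds for $n$, and the proof does not decide
between the two groups in Theorem~\ref{thm:generic}.

\begin{question}
For generic offsets, is $\Gal(F_n/\Q)=S_n$ for all large $n$?
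\end{question}

For nonzero slopes, our results stop short of a classification. An ordered
family with $\tau=1$ has a bounded number of irreducible factors other than
$x-1$, by Lemma~\ref{lem:progressions} and Proposition~\ref{prop:degree}, but
we do not determine that number. For a family with no Lucas congruence, the
method gives bounded height but does not exclude factors of small degree.

\begin{question}
Suppose that infinitely many members of an admissible family have two
irreducible factors whose degrees tend to infinity. Must this come from a
hypergeometric identity, as in the examples of Chebyshev and Clausen?
\end{question}

\end{document}
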